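\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\C{\mathbb C}
\def\g{\mathfrak g}\def\p{\mathfrak p}
\def\gR{\mathfrak g_\R}\def\kR{\mathfrak k_\R}\def\pR{\mathfrak p_\R}
\def\GR{G_\R}\def\KR{K_\R}\def\OR{\mathcal O_\R}
\def\V{\mathcal V}\def\Q{\mathcal Q}\def\D{\mathcal D}\def\cH{\mathcal H}
\def\bH{\mathbf H}\def\bN{\mathbf N}\def\d{\mathrm d}
\def\<{\langle}\def\>{\rangle}\def\ep{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lim}{Lim}\DeclareMathOperator{\sym}{sym}

\title{\bfseries Instantons and the Classical Limit of Unitary Representations}
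\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the work of Kronheimer and Vergne, each nilpotent orbit of a real semisimple group is a Kaehler cone. Brylinski proposed to quantize the orbit like an oscillator, with the Kaehler potential as the energy and the components of the Vergne diffeomorphism as the creation operators.

We prove that this geometry is the classical limit of every infinite-dimensional irreducible unitary representation of a linear semisimple group. Any good filtration of the Harish-Chandra module defines a number operator and creation operators. We show that their symbols on the wave front cycle are the instanton potential and the Vergne diffeomorphism. In particular, the potential at a point measures the degree in the enveloping algebra needed to create a state concentrated at that point. The trace formulas hold for non-unitary representations as well.
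\end{abstract}

\section{Introduction}

A quantization has to pass two tests. It must produce a Hilbert space with operators on it, and the classical system must reappear when the quantum numbers are large. Fock space passes both for the harmonic oscillator. The Hilbert space is graded by the energy, the holomorphic coordinates become creation operators, and at high energy these operators behave like the functions they came from.

Let $\GR$ be a real form of a connected, simply-connected complex semisimple group, with Cartan decomposition $\gR=\kR\oplus\pR$. Let $\OR\subset\gR$ be a nilpotent orbit. Kronheimer's instanton model of the complex orbit \cite{Kr} led Vergne \cite{Ve1} to a diffeomorphism $\V:\OR\to Y$ onto a complex cone in $\p$. Brylinski \cite{B1} showed that $\OR$ then has the classical features of an oscillator. It is Kaehler, it has a potential $\rho$ with periodic flow, and the Hamiltonian $\phi^v$ of each $v\in\pR$ is the real part of a component $f^v$ of $\V$. She proposed that $\rho$ should quantize to the energy and the $f^v$ to creation operators.

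For minimal orbits this was done in \cite{B2}, following \cite{BK}. There $\rho$ is a multiple of the norm. In general $\rho$ comes from a non-linear boundary value problem. Already in $\mathfrak{sl}(3,\C)$, its value at $aE_{12}+bE_{23}$ is proportional to $(|a|^{2/3}+|b|^{2/3})^{3/2}$; see \cite{KS}.

The first test has since been passed for many orbits by algebraic and Hodge-theoretic methods \cite{LMM,LY,DV,DM,Yu}. These constructions do not use the instanton metric. The closest results on the second test concern multiplicities. Vergne \cite{Ve2} expressed the asymptotic $\KR$-multiplicities of the functions on $Y$ through the Liouville measure of $\OR$. Schmid and Vilonen \cite{SV} proved the conjecture of Barbasch and Vogan that the associated cycle of a representation equals its wave front cycle.

In this paper we prove the correspondence for the operators themselves. Let $\pi$ be any infinite-dimensional irreducible unitary representation of $\GR$. Let $F_0\subset F_1\subset\cdots$ be any good filtration of its Harish-Chandra module, for instance $F_p=U_p(\g)F_0$ with $F_0$ a $\KR$-type. Let $\Pi_p$ be the orthogonal projection onto $F_p$, and let $N$ act by $p$ on $F_p\ominus F_{p-1}$. Put $\Q(z)=-i\pi(z)$, and let $\frac12a_v$ be the part of $\Q(v)$ which raises $N$ by one. We assign symbols by the rule
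\begin{equation}\label{dict}
N\mapsto\rho,\qquad \Q(z)\mapsto\phi^z,\qquad a_v\mapsto f^v,\qquad a_v^*\mapsto\overline{f^v}.
\end{equation}
Our first main result, Theorem \ref{szego}, says that for any operators $A_1,\dots,A_k$ from this list,
\begin{equation}\label{main}
\lim_{p\to\infty}p^{-d-k}\Tr(\Pi_pA_1\cdots A_k)=\int_{\rho\le1}\sym(A_1)\cdots\sym(A_k)\,\d\beta .
\end{equation}
Here $d$ is the Gelfand-Kirillov dimension of $\pi$ and $\beta$ is the Liouville measure of its wave front cycle. So the representation determines the instanton Kaehler structure on the orbits in that cycle.

Our second main result, Theorem \ref{single}, concerns individual vectors. Take a state concentrated at $w/\hbar$, where $w$ lies on one of these orbits and $\hbar\to0$. The state is asymptotically contained in $F_{t/\hbar}$ if $t>\rho(w)$, and asymptotically orthogonal to it if $t<\rho(w)$.

In \S2 we write $\rho$ as an integral along the instanton and compute the volume of $\{\rho\le t\}$. In \S3 we show that $N$ satisfies an operator form of the eikonal equation for $\rho$. In \S4 we move a state along its instanton and obtain $N\le\rho$ in the limit. In \S5 a count of dimensions, based on \cite{SV}, forces equality. The equality case of the eikonal equation then identifies the creation operators in \S6. Individual states are treated in \S7, unipotent representations in \S8, and non-unitary representations in the Appendix.

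We obtain the symbols of the creation operators in the mean, as in (\ref{main}), and we do not prove convergence in operator norm. For individual states on the boundary of the wave front cycle we prove only the upper bound for $N$.

\section{Instantons and the Kaehler Potential}

Let $(\,,\,)$ be the Killing form. For $x\in\kR$ and $u\in\pR$ put $|x+u|^2=(u,u)-(x,x)$ and $\mu(x+u)=x$. Put $\phi^z(w)=(z,w)$. The symplectic form $\sigma$ on an orbit is fixed by $\{\phi^z,\phi^{z'}\}=\phi^{[z,z']}$. Thus for a smooth function $h$ on the orbit,
\begin{equation}\label{pb}
\{h,\phi^z\}(w)=\frac{\d}{\d t}\Big|_{t=0}h(\Ad(\exp tz)w).
\end{equation}
Let $K$ be the complexification of $\KR$. We write $C$ for positive constants which may change from line to line, and $\asymp$ for equality up to such factors.

\begin{theorem}[\cite{Kr}, \cite{Ve1}, {\cite[\S\S5--9]{B1}}]\label{KV}
Let $\OR$ be a non-zero nilpotent orbit.

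{\rm(i)} For $w\in\OR$ there is a unique solution $x:[0,\infty)\to\kR$, $u,y:[0,\infty)\to\pR$ of
\begin{equation}\label{nahm}
x'=[y,u],\qquad u'=[y,x],\qquad y'=[x,u]
\end{equation}
such that $x(0)+u(0)=w$, the triple $s(x(s),u(s),y(s))$ converges as $s\to\infty$, and the limit of $s(x(s)+u(s))$ lies in $\OR$.

{\rm(ii)} The map $\V(w)=u(0)+iy(0)$ is a $(\KR\times\R^+)$-equivariant diffeomorphism onto a conical $K$-orbit $Y\subset\p$, the Kostant-Sekiguchi partner of $\OR$. The form $\sigma$ is Kaehler for the resulting complex structure $\mathbf J$ on $\OR$.

{\rm(iii)} Put $f^v=(v,\V(\cdot))$ for $v\in\p$. There is a smooth $\KR$-invariant function $\rho$ on $\OR$, homogeneous of degree $1$, such that $\{\rho,f^v\}=if^v$.
\end{theorem}

In the notation of \cite{B1}, $s=e^{-2t}$ and $(x,u,y)=\frac12e^{2t}(A_2,iA_3,iA_1)$. Up to a constant factor, $\rho$ is the restriction of Kronheimer's hyperkaehler potential. Its flow is the Kronheimer-Vergne circle action $w\mapsto e^{it}\star w$. We put $\rho(0)=0$, so that $\rho$ is a Borel function on the nilpotent cone. For $v\in\pR$, (ii) and (iii) give
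\begin{equation}\label{grad}
\{\rho,\phi^v\}(w)=-(v,y(0)),\qquad f^v=\phi^v-i\{\rho,\phi^v\}.
\end{equation}

The path $w(s)=x(s)+u(s)$ satisfies $w'=[y,w]$. Hence
\begin{equation}\label{path}
w(s)=\Ad(g_s)w,\qquad\text{where } g_s\in\GR,\quad g_s'=y(s)g_s,\quad g_0=1.
\end{equation}
This view of Nahm's equations as a motion in the group goes back to Donaldson \cite{Do}.

\begin{lemma}\label{action}
We have $|x(s)|=|u(s)|=|y(s)|$ and
\[
\rho(w)=\int_0^\infty|x(s)|\,|y(s)|\,\d s\;\asymp\;|\mu(w)|.
\]
\end{lemma}

\begin{proof}
By (\ref{nahm}), the functions $|x|^2$, $|u|^2$, $|y|^2$ all have derivative $2(y,[x,u])$. They vanish at infinity, so they are equal to a single function $q(s)$. The solution attached to $w(s)$ is the translate of the solution attached to $w$. So (\ref{pb}) and (\ref{grad}) give $\frac{\d}{\d s}\rho(w(s))=-q(s)$. Since $\rho(w(s))=s^{-1}\rho(sw(s))\to0$, we get $\rho(w)=\int_0^\infty q\,\d s$.

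Next, $q''=2(|[x,u]|^2+|[y,x]|^2+|[y,u]|^2)$. If $x+u$ is a non-zero nilpotent then $[x,u]\ne0$, because $x$ and $u$ are semisimple. Compactness of the unit sphere in the nilpotent cone now gives $q''\asymp q^2$. So $q$ is convex, $q'<0$ and $q'\to0$. Multiplying by $q'$ and integrating from $s$ to $\infty$, we find $-q'\asymp q^{3/2}$. Hence $\int_0^\infty q\,\d s\asymp q(0)^{1/2}$.
\end{proof}

Fix an orthonormal basis $v_i$ of $\pR$. By (\ref{grad}) and the lemma, $\rho$ satisfies the eikonal equation
\begin{equation}\label{eik}
\sum_i\{\rho,\phi^{v_i}\}^2=|\mu|^2.
\end{equation}

Let $\dim\OR=2d$ and put $\beta_{\OR}=\sigma^d/((2\pi)^dd!)$. Let $\deg Y$ be the degree of the projective variety $\mathbb P(\overline Y)$. The next lemma is close to the computations in \cite{Ve2}.

\begin{lemma}\label{volume}
We have $\beta_{\OR}\{\rho\le t\}=(\deg Y)\,t^d/d!$.
\end{lemma}

\begin{proof}
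Let $\eta$ be the Euler vector field, so that $\mathbf J\eta$ is the Hamiltonian vector field of $\rho$. Then $\sigma=\d\alpha$, where $\alpha=\sigma(\eta,\cdot)=-\d\rho\circ\mathbf J$. The form $\lambda=\alpha/\rho$ is $\C^*$-invariant, with $\lambda(\eta)=0$ and $\lambda(\mathbf J\eta)=1$. Its differential $\omega=i\partial\overline\partial\log\rho^2$ descends to $\mathbb P(Y)$. We have $\sigma=\d\rho\wedge\lambda+\rho\,\omega$. So $\omega$ is positive, and
\[
\int_{\rho\le t}\sigma^d=2\pi t^d\int_{\mathbb P(Y)}\omega^{d-1}.
\]
The form $\omega$ is the curvature of the metric on $\mathcal O(1)$ defined by $\rho$. By Lemma \ref{action}, this metric is comparable to the Fubini-Study metric. It therefore extends, with bounded plurisubharmonic weights, to a resolution of $\mathbb P(\overline Y)$. By \cite{BT}, its Monge-Amp\`ere measure has total mass given by the Chern class and does not charge proper analytic subsets. Thus $\int_{\mathbb P(Y)}(\omega/2\pi)^{d-1}=\deg Y$.
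\end{proof}

\section{The Fock Decomposition of a Unitary Representation}

Let $(\pi,\cH)$ be an infinite-dimensional irreducible unitary representation of $\GR$, and let $M$ be its space of $\KR$-finite vectors. Fix a good filtration of $M$. So $0=F_{-1}\subset F_0\subset\cdots$ are finite-dimensional $\KR$-stable subspaces with union $M$, we have $\g F_p\subset F_{p+1}$, and $\operatorname{gr}M$ is finitely generated over $S(\p)$.

Put $\cH_p=F_p\ominus F_{p-1}$. The \emph{number operator} $N$ acts by $p$ on $\cH_p$. We write $\Pi_t$ for the orthogonal projection onto $F_{\lfloor t\rfloor}$. The operators $\Q(z)=-i\pi(z)$, $z\in\gR$, are symmetric and send $F_p$ into $F_{p+1}$. So they change the degree by at most one. They commute with $N$ if $z\in\kR$. For $v\in\pR$ we write
\begin{equation}\label{triple}
\Q(v)=\tfrac12a_v+n_v+\tfrac12a_v^*,
\end{equation}
where the terms have degrees $1,0,-1$. The \emph{creation operators} $a_v$ commute. Up to a scalar, they give the action of $\p$ on $\bigoplus\cH_p\simeq\operatorname{gr}M$. We put $b_z=[N,\pi(z)]$. Then
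\begin{equation}\label{ab}
b_v=\tfrac i2(a_v-a_v^*),\qquad a_v=\Q(v)-ib_v-n_v .
\end{equation}

Let $\Omega=\sum_j\Q(x_j)^2$, where $x_j$ is an orthonormal basis of $\kR$. The Casimir element of $\g$ acts by a scalar, so $\sum_i\Q(v_i)^2=\Omega+c$ for a constant $c$. This gives the quantum form of (\ref{eik}).

\begin{proposition}\label{qeik}
We have $\sum_ib_{v_i}^2+\sum_in_{v_i}^2=\Omega+c$.
\end{proposition}

\begin{proof}
Conjugation by $i^{\pm N}$ fixes $\Omega$ and sends $\Q(v)$ to $n_v\pm b_v$. So $\sum_i(n_{v_i}\pm b_{v_i})^2=\Omega+c$. Now average over the two signs.
\end{proof}

The following comparison is standard; cf.\ \cite{Vo}.

\begin{lemma}\label{sob}
We have $1+\Omega\asymp(1+N)^2$. For each $k$, uniformly for $0<\hbar\le1$,
\begin{equation}\label{sobolev}
\|(1+\hbar N)^k\psi\|^2\asymp\sum_{l\le k}\sum\hbar^{2l}\|\Q(z_1)\cdots\Q(z_l)\psi\|^2,
\end{equation}
where $z_1,\dots,z_l$ run over a basis of $\gR$.
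\end{lemma}

\begin{proof}
The $K$-highest weight vectors in $\operatorname{gr}M$ form a finitely generated module over the finitely generated algebra of highest weight vectors in $S(\p)$; see \cite{Gr}. This module has a finite filtration whose quotients are shifts of domains graded by weight and degree. So the set of pairs $(\nu,p)$ of a highest weight and a degree is a finite union of translates of finitely generated semigroups. None of these semigroups contains a pair $(0,p)$ with $p>0$, since $M$ is admissible. None contains a pair $(\nu,0)$ with $\nu\ne0$. So $|\nu|\asymp p$ on the rational cones they span. This proves the first claim.

It follows that $\Q(z)$ has norm at most $C(1+p)$ on $\cH_p$, which bounds the right side of (\ref{sobolev}) by the left. The opposite bound comes from $\<\Omega^l\psi,\psi\>=\sum\|\Q(x_{j_1})\cdots\Q(x_{j_l})\psi\|^2$.
\end{proof}

So all our operators act on the smooth vectors. Also $\pi(g)$ is bounded for the norms (\ref{sobolev}), uniformly in $\hbar$ and locally uniformly in $g$.

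\begin{corollary}\label{speed}
Let $\psi$ be a smooth vector. Let $g_s'=z(s)g_s$ with $z(s)\in\gR$, and put $\psi_s=\pi(g_s)\psi$. Then
\[
\Big|\frac{\d}{\d s}\<N\psi_s,\psi_s\>\Big|\le|z(s)|\,\|\psi\|\,\<(\Omega+c)\psi_s,\psi_s\>^{1/2}.
\]
\end{corollary}

\begin{proof}
The derivative is $\<b_{z(s)}\psi_s,\psi_s\>$. Apply Proposition \ref{qeik}.
\end{proof}

For $h\in C_c^\infty(\gR)$ put
\[
T_\hbar(h)=\int h(z)\pi(\exp\hbar z)\,\d z,\qquad \hat h(w)=\int h(z)e^{i(z,w)}\,\d z.
\]
We regard $T_\hbar(h)$ as the operator with symbol $\hat h$, as in \cite{NV}. Let $d$ be the Gelfand-Kirillov dimension of $M$.

\begin{theorem}[\cite{BV}, \cite{SV}]\label{BV}
There is a measure $\beta=\sum m_{\OR}\beta_{\OR}$, the sum being over nilpotent orbits of dimension $2d$, such that
\[
\lim_{\hbar\to0}\hbar^d\Tr T_\hbar(h)=\int\hat h\,\d\beta .
\]
The coefficient $m_{\OR}$ is the multiplicity of $\operatorname{gr}M$ along the closure of the Kostant-Sekiguchi partner of $\OR$.
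\end{theorem}

We use the second assertion only through its consequence $\dim F_p\sim\sum m_{\OR}(\deg Y)p^d/d!$. The two conventions for the Kostant-Sekiguchi correspondence differ by complex conjugation, which does not change $\deg Y$. With Lemma \ref{volume} we obtain
\begin{equation}\label{count}
\lim_{\hbar\to0}\hbar^d\Tr\chi(\hbar N)=\int\chi(\rho)\,\d\beta
\end{equation}
for every piecewise continuous $\chi$ with compact support.

\begin{example}
Let $\GR=SL(2,\R)$, and let $x_0$ be the standard generator of $\kR$, so that $|x_0|^2=8$. On a discrete series with its usual filtration, $\Q(x_0)=\pm(2N+k)$ for a constant $k$. If $\mu(w)=\tau x_0$, then (\ref{nahm}) gives $x(s)=\tau x_0/(1+2|\tau|s)$. So $\rho(w)=4|\tau|$, and $\phi^{x_0}=\pm2\rho$, in agreement with (\ref{dict}).
\end{example}

\section{The Classical Limit and an Upper Bound for the Energy}

Fix a sequence $\hbar=\hbar_j\to0$ and a non-principal ultrafilter, and write $\Lim$ for the limit along it. A value of $\Lim$ which is independent of these choices is an ordinary limit as $\hbar\to0$. We usually omit the index $j$.

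Operators on $\cH$ act by left multiplication on the space $\cH\otimes\overline\cH$ of Hilbert-Schmidt operators, and the estimates of \S3 hold there. Call a sequence $\Psi=(\Psi_j)$ in this space \emph{tame} if $\|(1+\hbar N)^k\Psi_j\|$ is bounded for each $k$. Call it \emph{null} if $\Lim\|\Psi_j\|=0$. Let $\D$ be the space of tame sequences modulo null ones. Let $\bH$ be its closure in the ultrapower, that is, in the Hilbert space of all bounded sequences modulo null ones.

Let $A$ be one of $N,\Q(z),a_v,a_v^*,b_v,n_v$. Then $\hbar A$ preserves tame sequences. It also preserves tame null sequences, since $\|\hbar A\Psi\|^2\le\|\Psi\|\,\|\hbar^2A^*A\Psi\|$. So it defines an operator on $\D$, which we write in boldface.

The operators $\chi(\hbar N)$, $\chi\in C_0[0,\infty)$, define a non-degenerate representation of $C_0[0,\infty)$ on $\bH$. This extends $\bN$ to a self-adjoint operator. Every vector with bounded $\bN$-spectrum lies in $\D$, because it is represented by a sequence $\chi(\hbar N)\Psi_j$ with $\chi$ of compact support.

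\begin{lemma}\label{spec}
There is a spectral measure $E$ on $\gR$, acting on $\bH$ and supported on the nilpotent cone, with the following properties.

{\rm(i)} The sequences $\pi(\exp\hbar z)$ and $T_\hbar(h)$ act as $\int e^{i(z,w)}\d E(w)$ and $\hat h(E)$. On $\D$ we have $\mathbf Q(z)=\phi^z(E)$, and $\hbar^2\Omega$ acts as $|\mu|^2(E)$.

{\rm(ii)} If $g_j$ is a bounded sequence in $\GR$ with $\Lim g_j=g$, then $\pi(g_j)$ carries $E(B)\bH$ onto $E(\Ad(g)B)\bH$.

{\rm(iii)} $\bN$ commutes with $E$, and $\bN\le C|\mu|(E)$.
\end{lemma}

\begin{proof}
For tame $\Psi$ and small $z$ we have $\|\pi(\exp z)\Psi-\Psi\|\le C|z|/\hbar$. Hence the maps $z\mapsto\pi(\exp\hbar z)\Psi$ are equicontinuous, and group elements $\exp O(\hbar^2)$ act trivially on $\bH$. So the sequences $\pi(\exp\hbar z)$ define a continuous unitary representation $W$ of the additive group $\gR$. Let $E$ be its spectral measure. Then (i) follows by integration and differentiation. Conjugation by $\pi(g_j)$ sends $W(z)$ to $W(\Ad(g)z)$, which gives (ii).

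Let $P$ be an invariant polynomial of degree $k>0$. Its symmetrization acts on $M$ by a scalar. Multiplying by $\hbar^k$, we get $P(E)=0$. So $E$ is supported on the nilpotent cone.

The commutator $[\hbar N,\hbar\pi(z)]=\hbar^2b_z$ is $O(\hbar)$ on tame sequences. Integrating, we see that $W(z)$ commutes with $\bN$ on $\D$. Since $(1+\bN)^{-1}$ preserves $\D$, it commutes with $W(z)$ too. Finally, Lemma \ref{sob} gives $\|\bN\Psi\|\le C\|\,|\mu|(E)\Psi\|$ on $\D$, and $\D$ contains the joint spectral subspaces of all bounded sets. This proves (iii).
\end{proof}

\begin{proposition}\label{upper}
We have $\bN\le\rho(E)$.
\end{proposition}

\begin{proof}
Fix a non-zero nilpotent $w$ and $\ep>0$. Let $x,y,g_s$ be as in (\ref{nahm}) and (\ref{path}). Choose $S$ with $|x(S)|<\ep$. Choose $0<\delta<\ep$ with $\delta\int_0^S|y|\,\d s<\ep$, and put $r(s)=|x(s)|+\delta$. For a small enough ball $B$ about $w$, we have $|\mu|\le r(s)$ on $\Ad(g_s)B$ for all $s\in[0,S]$.

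Let $\Psi\in E(B)\bH$ be a unit vector. It lies in $\D$ by Lemma \ref{spec}(iii). Put $\Psi_s=\pi(g_s)\Psi$, and integrate Corollary \ref{speed} from $0$ to $S$. The function $\<\hbar^2\Omega\Psi_s,\Psi_s\>$ is a linear combination of finitely many numbers $\<\hbar\Q(z)\Psi,\hbar\Q(z')\Psi\>$, with coefficients continuous in $s$. So it converges uniformly in $s$, and its limit is at most $r(s)^2$ by Lemma \ref{spec}. We obtain
\begin{equation}\label{cost}
\<\bN\Psi,\Psi\>\le Cr(S)+\int_0^S|y(s)|\,r(s)\,\d s\le\rho(w)+(2C+1)\ep ,
\end{equation}
where the last step is Lemma \ref{action}.

There are finitely many nilpotent orbits, and $\rho$ is continuous on each. Cover each non-zero orbit by countably many such balls, so small that $\rho$ varies by less than $\ep$ on their intersections with the orbit. Since $\bN$ commutes with $E$ and vanishes on $E(\{0\})\bH$, we get $\bN\le\rho(E)+(2C+2)\ep$.
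\end{proof}

\section{The Symbol of the Number Operator}

We first locate $L^2(\beta)$ inside $\bH$. Put $h^*(z)=\overline{h(-z)}$, so that $T_\hbar(h)^*=T_\hbar(h^*)$. By the Campbell-Hausdorff formula, $T_\hbar(h)T_\hbar(h')=T_\hbar(h''_\hbar)$, where $h''_\hbar$ tends to the convolution $h*h'$ in $C_c^\infty$. In the same way, multiplying $T_\hbar(h)$ on either side by $\hbar\Q(z)$ gives $T_\hbar(h_\hbar)$, with $h_\hbar$ bounded in $C_c^\infty$.

By (\ref{sobolev}), the operators $(1+\hbar N)^kT_\hbar(h)(1+\hbar N)^k$ are therefore bounded by a seminorm of $h$, uniformly for small $\hbar$. Also $\hbar^d\Tr(1+\hbar N)^{-d-1}$ is bounded. So the sequence
\[
\Psi_h=\hbar^{d/2}T_\hbar(h)
\]
is tame. Theorem \ref{BV} and Lemma \ref{spec} give
\[
\<\Psi_h,\Psi_{h'}\>=\int\hat h\,\overline{\hat h'}\,\d\beta,\qquad \hat h'(E)\Psi_h=\Psi_{h'*h}.
\]
The measure $\beta$ is tempered, and the functions $\hat h$ are dense in the Schwartz space. So $\Psi_h\mapsto\hat h$ identifies the closed span $\bH_0$ of the $\Psi_h$ with $L^2(\beta)$. On $\bH_0$ the measure $E$ acts by multiplication, and taking adjoints of operators is complex conjugation.

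\begin{theorem}\label{number}
The operator $\bN$ acts on $\bH_0$ as multiplication by $\rho$. For $t>0$, the sequence $\hbar^{d/2}\Pi_{t/\hbar}$ represents the function $1_{\rho\le t}\in\bH_0$. In particular, in the Hilbert-Schmidt norm,
\[
\lim_{\hbar\to0}\hbar^d\,\|\Pi_{t/\hbar}-T_\hbar(h)\|^2=\int|1_{\rho\le t}-\hat h|^2\,\d\beta .
\]
\end{theorem}

\begin{proof}
Let $\chi$ be continuous and non-increasing on $[0,\infty)$, with compact support. By Proposition \ref{upper}, the operator $D=\chi(\bN)-\chi(\rho(E))$ is non-negative. It commutes with $E$.

Let $e\in C_c^\infty(\gR)$ be non-negative with integral $1$. Then $T_\hbar(e)$ has operator norm at most $1$. So (\ref{count}) gives
\[
\<D\Psi_e,\Psi_e\>\le\Lim\hbar^d\Tr\chi(\hbar N)-\int\chi(\rho)|\hat e|^2\,\d\beta=\int\chi(\rho)(1-|\hat e|^2)\,\d\beta .
\]
Let the support of $e$ shrink to $0$. Then $D^{1/2}\Psi_e\to0$, and $\hat e(E)\to1$ strongly. Since
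\[
\hat e(E)D^{1/2}\Psi_h=\hat h(E)D^{1/2}\Psi_e ,
\]
we get $D\Psi_h=0$. The functions $\chi$ span a dense subspace of $C_0[0,\infty)$, so the first claim follows.

The sequence $\Phi=\hbar^{d/2}\chi(\hbar N)$ is tame. The adjoint of $T_\hbar(e)\Phi$ is $\chi(\hbar N)\Psi_{e^*}$, which represents $\chi(\rho)\overline{\hat e}$. Hence $\hat e(E)\Phi=\chi(\rho)\hat e$. Shrinking $e$ again, we get $\Phi=\chi(\rho)$. Finally, let $\chi$ approach the characteristic function of $[0,t]$. The errors on both sides tend to zero by (\ref{count}) and Lemma \ref{volume}.
\end{proof}

\section{Creation Operators and the Vergne Diffeomorphism}

We now prove the trace formula. It has the form of the Szeg\H o limit theorems for Toeplitz operators in \cite{BG}. We add the rule $\sym(n_v)=0$ to (\ref{dict}).

\begin{theorem}\label{szego}
Let each of $A_1,\dots,A_k$ be one of the operators $N$, $\Q(z)$, $a_v$, $a_v^*$, $n_v$, where $z\in\gR$ and $v\in\pR$. Then
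\[
\lim_{p\to\infty}p^{-d-k}\Tr(\Pi_pA_1\cdots A_k)=\int_{\rho\le1}\sym(A_1)\cdots\sym(A_k)\,\d\beta .
\]
\end{theorem}

\begin{proof}
We first compute the compression of $\mathbf b_v$ to $\bH_0$. Let $\dot h$ be the derivative of $h\circ\Ad(\exp(-tv))$ at $t=0$. Then $[\pi(v),T_\hbar(h)]=T_\hbar(\dot h)$, and the dot commutes with the Fourier transform. Put $X=T_\hbar(h)T_\hbar(h'^*)$. Since $N^lXN^l$ is bounded for all $l$, we may permute factors under the trace to get
\begin{equation}\label{parts}
\Tr\big([N,\pi(v)]X\big)=\Tr\big(N[\pi(v),X]\big).
\end{equation}
Multiply by $\hbar^{d+1}$ and pass to the limit. Using Theorem \ref{number}, the invariance of $\beta$, and (\ref{pb}), we find
\begin{align*}
\<\mathbf b_v\Psi_h,\Psi_{h'}\>&=\<\bN\Psi_{\dot h},\Psi_{h'}\>+\<\bN\Psi_h,\Psi_{\dot h'}\>\\
&=\frac{\d}{\d t}\Big|_{t=0}\int\big(\rho\circ\Ad(\exp tv)\big)\,\hat h\,\overline{\hat h'}\,\d\beta
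=\int\{\rho,\phi^v\}\,\hat h\,\overline{\hat h'}\,\d\beta .
\end{align*}
Differentiation under the integral is justified by (\ref{eik}). Thus the orthogonal projection of $\mathbf b_v\Psi_h$ to $\bH_0$ is $\{\rho,\phi^v\}\hat h$.

Now we compare the quantum and classical eikonal equations. Proposition \ref{qeik} and (\ref{eik}) give
\[
\sum_i\|\mathbf b_{v_i}\Psi_h\|^2+\sum_i\|\mathbf n_{v_i}\Psi_h\|^2=\int|\mu|^2|\hat h|^2\,\d\beta=\sum_i\big\|\{\rho,\phi^{v_i}\}\hat h\big\|^2 .
\]
The projections already account for the whole of the left side. Therefore
\[
\mathbf b_v\Psi_h=\{\rho,\phi^v\}\hat h,\qquad\mathbf n_v\Psi_h=0 .
\]
By (\ref{ab}) and (\ref{grad}), we get $\mathbf A\Psi_h=\sym(A)\hat h$ for every $A$ in our list.

We have $\|\mathbf A\Phi\|\le C\|\bN\Phi\|$ on $\D$, and $|\sym(A)|\le C\rho$. The functions $\hat h$ are dense in $L^2((1+\rho)^2\beta)$. It follows that $\mathbf A$ preserves $\D\cap\bH_0$ and acts there as multiplication by $\sym(A)$. Now take $\hbar=1/p$ and $\Phi=\hbar^{d/2}\Pi_p$, and compute $\<\mathbf A_1\cdots\mathbf A_k\Phi,\Phi\>$ by Theorem \ref{number}.
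\end{proof}

\begin{corollary}\label{egorov}
{\rm(i)} The group $e^{itN}$ quantizes the Kronheimer-Vergne circle action. That is, Theorem \ref{szego} remains true when we allow the operators $e^{itN}\Q(z)e^{-itN}$, with symbols $w\mapsto\phi^z(e^{it}\star w)$.

{\rm(ii)} If $m_{\OR}\neq0$, then $\V(\OR)$ lies in the support of $\operatorname{gr}M$.
\end{corollary}

\begin{proof}
(i) Conjugation by $e^{itN}$ multiplies $a_v$ by $e^{it}$, and it fixes $n_v$ and $\Q(x)$ for $x\in\kR$. The circle action does the same to the symbols.

(ii) Let $P$ be a homogeneous polynomial which annihilates $\operatorname{gr}M$. Then $P(a)^*P(a)=0$, and so $\int_{\rho\le1}|P\circ\V|^2\,\d\beta=0$.
\end{proof}

\section{The Energy of a Single State}

Let $\psi_j\in\cH$ be smooth unit vectors and let $\hbar_j\to0$. We say that $\psi_j$ \emph{concentrates at} $w\in\gR$ if
\[
\|(\hbar_j\Q(z)-\phi^z(w))\psi_j\|\to0\qquad\text{for all }z\in\gR ;
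\]
cf.\ \cite{NV}. Such sequences exist for every $w$ in the support of $\beta$. Indeed, let $z_k$ be a basis of $\gR$. By \S5 we can choose $h$ so that the limit of $\sum_k\|(\hbar\Q(z_k)-\phi^{z_k}(w))\Psi_h\|^2/\|\Psi_h\|^2$ is as small as we like. Some column of the matrix $\Psi_h$ gives a ratio which is no larger.

\begin{theorem}\label{single}
Suppose $\psi_j$ concentrates at $w$. Then $w$ is nilpotent, and

{\rm(i)} if $t>\rho(w)$, then $\|\Pi_{t/\hbar_j}\psi_j\|\to1$;

{\rm(ii)} if $t<\rho(w)$ and $w$ lies on an orbit $\OR$ with $m_{\OR}\ne0$, then $\|\Pi_{t/\hbar_j}\psi_j\|\to0$.
\end{theorem}

\begin{proof}
We regard $\psi_j$ as an operator of rank one. The norms $\|(1+\hbar N)\psi_j\|$ are bounded, so the sequence defines a vector $\psi\in\bH$. It satisfies $W(z)\psi=e^{i(z,w)}\psi$, and so it lies in $E(\{w\})\bH$. Hence $w$ is nilpotent, and (i) follows from Proposition \ref{upper}.

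Suppose (ii) fails. We will produce too many states of low energy near $w$. Choose $t<t_1<t_2<t_3<t_4<\rho(w)$. Apply a continuous cutoff $\chi(\hbar N)$, normalize, and pass to a subsequence. By Lemma \ref{spec}(iii), we may then assume that $\psi_j\in\Pi_{t_1/\hbar}\cH$ and that $\psi_j$ still concentrates at $w$. Since $\OR$ is open in the support of $\beta$, there is a closed ball $B$ about $w$ with $\beta(B\cap\{\rho\le t_4\})=0$.

We use a wave packet transform in the manner of \cite{CF}. Let $n=\dim\gR$, and fix a real function $\gamma\in C_c^\infty(\gR)$ with $L^2$-norm $1$. For $\psi\in\cH$ put
\[
\tilde\psi(\xi)=c_\hbar\int e^{-i(z,\xi)/\hbar}\,\hbar^{-n/4}\gamma(z/\sqrt\hbar)\,\pi(\exp z)\psi\,\d z .
\]
The constant $c_\hbar$ is chosen to make $\psi\mapsto\tilde\psi$ an isometry into $L^2(\gR,\cH)$. For fixed $z\in\gR$, and uniformly for smooth $\psi$ with $\|(1+\hbar N)\psi\|$ bounded, we have
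\begin{gather}
\|\phi^z\tilde\psi-\hbar\Q(z)\tilde\psi\|+\|\phi^z\tilde\psi-(\hbar\Q(z)\psi)^\sim\|=O(\sqrt\hbar),\label{w1}\\
\int\<\hbar N\tilde\psi(\xi),\tilde\psi(\xi)\>\,\d\xi=\<\hbar N\psi,\psi\>+O(\sqrt\hbar),\label{w2}\\
\int e^{i(z,\xi)}\|\tilde\psi(\xi)\|^2\,\d\xi=\<\pi(\exp\hbar z)\psi,\psi\>+O(\sqrt\hbar).\label{w3}
\end{gather}
To see this, undo the Fourier transform, and note that the variable $z'$ of integration is $O(\sqrt\hbar)$. Multiplication by $\phi^z$ becomes $-i\hbar\partial_z$. The left and right logarithmic derivatives of $\exp z'$ in the direction $z$ are $z+O(\sqrt\hbar)$, which gives (\ref{w1}). Corollary \ref{speed} gives (\ref{w2}). Multiplication by $e^{i(z,\xi)}$ becomes translation by $\hbar z$, and $\exp(-z')\exp(z'+\hbar z)=\exp(\hbar z)\exp O(\hbar^{3/2})$. This gives (\ref{w3}).

First we sharpen the concentration. By (\ref{w1}), the number
\[
\ep_j^2=\hbar+\int|\xi-w|^2\|\tilde\psi_j(\xi)\|^2\,\d\xi
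\]
tends to $0$. With $\zeta=\tilde\psi_j(\xi)/\|\tilde\psi_j(\xi)\|$, consider the sum of non-negative terms
\[
\<\hbar N\zeta,\zeta\>+\frac\delta\hbar\sum_k\|(\hbar\Q(z_k)-\phi^{z_k}(\xi))\zeta\|^2+\frac{|\xi-w|^2}{\ep_j}.
\]
By (\ref{w1}) and (\ref{w2}), its mean for the probability measure $\|\tilde\psi_j(\xi)\|^2\d\xi$ is at most $t_1+C\delta+o(1)$. Fix $\delta>0$ so that this is eventually less than $t_2$. We obtain points $\xi_j\to w$ and smooth unit vectors $\zeta_j$ with
\begin{equation}\label{coh}
\<\hbar N\zeta_j,\zeta_j\>\le t_2,\qquad\sum_k\|(\hbar\Q(z_k)-\phi^{z_k}(\xi_j))\zeta_j\|^2\le C\hbar .
\end{equation}

Next we translate these vectors. Let $g$ lie in a small fixed neighborhood of $1$. By Corollary \ref{speed}, the vector $\zeta=\pi(g)\zeta_j$ satisfies (\ref{coh}) with $t_3$ in place of $t_2$ and $\Ad(g)\xi_j$ in place of $\xi_j$. Put $\Pi=\Pi_{t_4/\hbar}$ and $\kappa=(1-t_3/t_4)^{1/2}$. Markov's inequality gives $\|\Pi\zeta\|\ge\kappa$.

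For a Borel set $A\subset\gR$, define an operator $0\le L(A)\le1$ by $\<L(A)\psi,\psi\>=\int_A\|\tilde\psi\|^2\d\xi$. It is additive in $A$. Let $A$ be the ball of radius $R\sqrt\hbar$ about $\Ad(g)\xi_j$. By (\ref{w1}) and Chebyshev's inequality, we can fix $R$, independent of $j$ and $g$, so that $\<(1-L(A))\zeta,\zeta\>\le\kappa^2/4$. Then $\|\zeta-L(A)^{1/2}\zeta\|\le\kappa/2$, and so
\[
\Tr(\Pi L(A))\ge\|\Pi L(A)^{1/2}\zeta\|^2\ge\kappa^2/4 .
\]
Choose a complement to the centralizer of $w$ in $\gR$; it has dimension $2d$. On a small ball in this complement, the maps $z\mapsto\Ad(\exp z)\xi_j$ are uniformly bi-Lipschitz for large $j$. So $B$ contains at least $C^{-1}\hbar^{-d}$ disjoint balls $A$ of the above kind. Hence
\begin{equation}\label{many}
\liminf\hbar^d\Tr(\Pi L(B))>0 .
\end{equation}

On the other hand, sum (\ref{w3}) over an orthonormal basis of $\Pi\cH$ and apply Theorem \ref{number}. We find that the Fourier transforms of the measures $A\mapsto\hbar^d\Tr(\Pi L(A))$ converge to the Fourier transform of $1_{\rho\le t_4}\beta$. So the measures converge weakly. The limit gives no mass to the closed set $B$, and this contradicts (\ref{many}).
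\end{proof}

\section{Fock Quantization of Real Nilpotent Orbits}

We now specialize to the representations which the orbit method attaches to a single orbit. Let $M$ be an infinite-dimensional irreducible Harish-Chandra module annihilated by the unipotent ideal of a complex nilpotent orbit \cite{LMM}. Suppose its associated variety is the closure of one $K$-orbit $Y$, whose boundary has codimension at least $2$.

Davis and Mason-Brown \cite{DM} proved that $M$ is unitary, and that its Hodge filtration satisfies $\operatorname{gr}M\simeq\Gamma(Y,\mathcal E)$ for a $K$-equivariant vector bundle $\mathcal E$. By \cite[Theorem 1.8]{DV}, the Cartan involution acts on $M$, preserves this filtration, and acts on $\operatorname{gr}_pM$ by $(-1)^p$ up to a global sign. Part (i) below is a consequence of these results. Part (ii) adds the classical limit.

\begin{corollary}
Let $M$ be as above, and let $\OR=\V^{-1}(Y)$.

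{\rm(i)} $\cH$ is a completion of the space $\Gamma(Y,\mathcal E)$, which consists of $\mathbf J$-holomorphic sections on $\OR$. The operator $N$ is the degree. For $v\in\pR$ we have
\[
\Q(v)=\tfrac12\big(f^v+(f^v)^*\big),
\]
where $f^v$ acts by multiplication.

{\rm(ii)} The degree has symbol $\rho$, and multiplication by $f^v$ and its adjoint have symbols $f^v$ and $\overline{f^v}$. Precisely, Theorems \ref{szego} and \ref{single} hold with $\beta=(\operatorname{rank}\mathcal E)\,\beta_{\OR}$.
\end{corollary}

\begin{proof}
Identify $\cH_p$ with $\operatorname{gr}_pM$, and rescale in each degree so that $a_v$ becomes multiplication by $f^v$. The invariant inner product is unique up to scale, so the Cartan involution acts unitarily. It therefore acts on $\cH_p$ by $\pm(-1)^p$. It anticommutes with $\Q(v)$, so $n_v=0$ in (\ref{triple}). This proves (i). The formula for $\beta$ follows from Theorem \ref{BV} and Corollary \ref{egorov}(ii).
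\end{proof}

\begin{example}
Let $\GR$ be a complex group regarded as a real group, and let $\OR$ be any non-zero complex nilpotent orbit. Its complexification is the product of two copies of the orbit. So $\rho$ is a constant multiple of the hyperkaehler potential of $\OR$ itself. The unipotent representations attached to $\OR$ in \cite{LMM} are unitary by \cite{DM}. Applied to any one of them, Theorem \ref{single} recovers Kronheimer's potential at every point of the orbit, and hence recovers his metric.
\end{example}

\begin{remark}
We used the linearity of $\GR$ only in quoting \cite{SV}. For finite covers of $\GR$, Proposition \ref{upper} and Theorem \ref{single}(i) hold as they stand. The other results of \S\S5--7 hold for every representation which satisfies Theorem \ref{BV}.
\end{remark}

\appendix
\section{Appendix: Non-Unitary Representations}

Let $M$ be any infinite-dimensional irreducible Harish-Chandra module for $\GR$. By the subrepresentation theorem \cite{CM}, it comes from a representation $\pi$ on a closed invariant subspace $\cH$ of a principal series in the compact picture. Then $\KR$ acts unitarily. The operator $Z_v=\pi(v)+\pi(v)^*$ is bounded, since it is the compression of a multiplication operator. Theorem \ref{BV} holds for $\pi$.

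Fix a good filtration and define $N$ as before. For $v\in\pR$ we can write, in a unique way,
\[
\pi(v)=i\big(\tfrac12a_v+n_v+\tfrac12a_v^*\big)+R_v ,
\]
where $a_v$ has degree $1$, the operator $n_v$ is symmetric of degree $0$, and $R_v$ has only components of degree $\le0$, the one of degree $0$ being symmetric. Then $R_v+R_v^*=Z_v$. We define $b_v=\frac i2(a_v-a_v^*)$.

\begin{theorem}
Theorems \ref{number} and \ref{szego} hold for $\pi$.
\end{theorem}

\begin{proof}
We go through the places where unitarity was used.

\emph{The estimates of \S3.} The first claim of Lemma \ref{sob} is algebraic. The Casimir relation gives
\[
\sum_i\|\pi(v_i)\psi\|^2=\<(\Omega+c)\psi,\psi\>+\sum_i\<\pi(v_i)\psi,Z_{v_i}\psi\> .
\]
So $\|\pi(v)\psi\|\le C\|(1+\Omega)^{1/2}\psi\|$. Since $\pi(v)$ shifts highest weights by a bounded amount, (\ref{sobolev}) follows.

The operator $R_v$ preserves $F_p$. On $F_p$ it is the integral of $e^{itN}\Pi_pZ_v\Pi_pe^{-itN}$ against a one-sided Dirichlet kernel, so its norm there is $O(\log(2+p))$. Thus $\hbar R_v$ and $\hbar^2[N,R_v]$ send tame sequences to tame null sequences. Consequently (\ref{triple}), (\ref{ab}) and Proposition \ref{qeik} hold for the boldface operators on $\D$. We also have $\|\pi(\exp\hbar z)^*-\pi(\exp(-\hbar z))\|=O(\hbar)$. So $W$ is unitary, and Lemma \ref{spec} holds with the same proof.

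\emph{The upper bound.} We replace Corollary \ref{speed} by a weighted estimate. Keep the notation of the proof of Proposition \ref{upper}. Fix $\tau,t>0$, and put $\ell=\lfloor t/\hbar\rfloor$ and $\Lambda=\exp(\tau\hbar\min(N,\ell))$. Let $\Lambda_p$ be the value of $\Lambda$ on $\cH_p$. The Hermitian part of $\Lambda\pi(v)\Lambda^{-1}$ is
\[
\sinh(\tau\hbar)\,\Pi_\ell b_v\Pi_\ell+\tfrac12Z_v' ,
\]
where $Z'_v$ is obtained by multiplying the $(p,q)$ block of $Z_v$ by $\exp(-|\log\Lambda_p-\log\Lambda_q|)$. This kernel is positive semi-definite with unit diagonal. Hence $\|Z_v'\|\le\|Z_v\|$.

Put $\Phi_s=\Lambda\pi(g_s)\Psi$. On $\bH$, the operator $\Lambda$ is a bounded function of $\bN$, so it commutes with $E$. It also commutes with $\Omega$, as does $\Pi_\ell$. So Proposition \ref{qeik} and Lemma \ref{spec} give
\[
\Big|\frac12\frac{\d}{\d s}\|\Phi_s\|^2\Big|\le|y(s)|\,(\tau r(s)+C)\,\|\Phi_s\|^2+o(1).
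\]
The error is uniform in $s\in[0,S]$, because Lemma \ref{spec}(ii) allows $s$ to depend on $j$. By Gronwall's inequality,
\[
\big\|e^{\tau\min(\bN,t)}\Psi\big\|\le C_S\exp\Big(\tau Cr(S)+\tau\int_0^S|y(s)|\,r(s)\,\d s\Big),
\]
where $C_S$ does not depend on $\tau$ or $t$. Let $\tau\to\infty$ and then $t\to\infty$. This gives (\ref{cost}), and so Proposition \ref{upper} holds.

\emph{The traces.} The difference $T_\hbar(h)^*-T_\hbar(h^*)$ is $O(\hbar)$ in operator norm, and it stays bounded after multiplication by any $(1+\hbar N)^k$. So its product with $\hbar^{d/2}$ is a tame null sequence. Also $\|T_\hbar(e)\|\le1+O(\hbar)$. Hence \S5 applies without further change.

In (\ref{parts}) we now have $[N,\pi(v)]=b_v+[N,R_v]$. The extra term is
\[
\hbar^{d+1}\Tr([N,R_v]X)=\Tr\Big(\hbar^{d/2}R_v(1+\hbar N)^{-d}\cdot\hbar^{d/2}(1+\hbar N)^{d}[X,\hbar N]\Big).
\]
The Hilbert-Schmidt norm of the first factor is at most that of $\hbar^{d/2}Z_v(1+\hbar N)^{-d}$, which is bounded. By Theorem \ref{number} and its adjoint, the tame sequences $\hbar^{d/2+1}NX$ and $\hbar^{d/2+1}XN$ both represent $\rho\,\hat h\,\overline{\hat h'}$. So the second factor is null. The extra term vanishes in the limit, and the rest of the proof of Theorem \ref{szego} is unchanged.
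\end{proof}

\end{document}
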